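\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Var}{Var}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\eps{\varepsilon}

\title{A Local Limit Theorem for Vincular Permutation Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a complete asymptotic expansion of the probability that a uniform random permutation has exactly $m$ occurrences of a fixed vincular pattern. It holds for every pattern of size at least two and every $m$ whose ratio to the mean lies in a fixed neighbourhood of $1$. As consequences, we obtain a local limit theorem, normal approximation in total variation, and the exact coefficient of $n^{-1/2}$ in the Kolmogorov distance bounded by Hofer. The main step is to show that the characteristic function is exponentially small at all frequencies out of reach of cumulants.
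\end{abstract}

\section{Introduction}
How many permutations of size $n$ contain a given pattern exactly $m$ times? For descents and inversions, the answers are the Eulerian and Mahonian numbers, whose asymptotics can be read from explicit generating functions. For most other patterns no usable generating function is known. Probabilistic methods then count the permutations whose number of occurrences falls in a long interval. This article deals with a single value of $m$.

\bigskip

We work with \emph{vincular} patterns. Such a pattern is a permutation of size $k$ cut into $j$ consecutive \emph{blocks}. An occurrence is a subsequence ordered like the pattern in which each block occupies adjacent positions. Blocks with several entries are underlined, so that the occurrences of $\underline{23}1$ in $35142$ are $351$ and $352$. The case $j=k$ gives the classical patterns and the case $j=1$ the consecutive ones. Throughout, the pattern is fixed, $k\geq2$, and $X_n$ is its number of occurrences in a uniform permutation of size $n$. We write $\mu_n=\E X_n$ and $s_n^2=\Var X_n$.

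The closest earlier results are these.
\begin{itemize}
\item For classical patterns, $X_n$ is asymptotically normal \cite{Bona,JNZ}. Hofer \cite{Hofer} proved this for all vincular patterns, with Kolmogorov distance $\O(n^{-1/2})$, and asked whether this rate is optimal.
\item Janson \cite{Janson} extended her theorem, with the same rate, to constrained $U$-statistics. Central limit theorems for conjugation-invariant permutations are given in \cite{Dubach,FK}.
\item Cumulant bounds give moderate deviation estimates for the tails of $X_n$ \cite{FMN2,SS}. They also give a local limit theorem for intervals of length $n^{-\alpha}s_n$ with $\alpha<1/2$ \cite{DMN,FMN2}. These intervals contain more than $n^{j-1}$ integers.
\item For classical pattern densities, large deviations are described on the logarithmic scale in \cite{KKRW}.
\item For descents and inversions, one has local limit theorems \cite{Bender}, asymptotic expansions \cite{Clark,LP,Praskova} and sharp large deviations \cite{BBFR}. The proofs rest on exact formulas.
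\end{itemize}
To our knowledge, the asymptotics of $\P(X_n=m)$ near the mean were not known for any classical pattern of size at least $3$.

\bigskip

Our main result, Theorem \ref{thm_main}, states that for every vincular pattern
\[
\P(X_n=m)=\frac{e^{-n\psi^*(\rho)}}{n^{j-1/2}}\Bigl(a_0(\rho)+\frac{a_1(\rho)}{n}+\frac{a_2(\rho)}{n^2}+\cdots\Bigr),\qquad \rho=\frac m{n^j},
\]
in the sense of asymptotic expansions, with analytic functions $\psi^*,a_0,a_1,\dots$. The expansion is uniform for $|m-\mu_n|\leq cn^j$, a range of order $\sqrt n$ standard deviations. It implies that $X_n$ is within $\O(n^{-1/2})$ of a discretized normal variable in total variation. It also turns Hofer's bound into the formula
\[
d_K\Bigl(\frac{X_n-\mu_n}{s_n},Z\Bigr)=\frac1{\sqrt{2\pi}}\Bigl(\frac1{2s_n}+\frac{|\gamma|}{6\sqrt n}\Bigr)+\O\Bigl(\frac1n\Bigr),
\]
where $Z$ is standard normal and $\gamma$ is a computable skewness constant. Since $s_n\asymp n^{j-1/2}$, the rate $n^{-1/2}$ is optimal if and only if $j=1$ or $\gamma\neq0$. For the classical patterns $12$ and $21$ we have $\gamma=0$ by symmetry, in agreement with \cite{Praskova}. We prove that $\gamma>0$ for all other monotone classical patterns, and for all but an exponentially small proportion of the vincular patterns of size $k$.

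\bigskip

The proof is by Fourier inversion. Cumulants control $\E e^{itX_n}$ for $|t|\leq cn^{1-j}$, and the problem is to reach $|t|=\pi$. We build on two ideas from other settings.
\begin{itemize}
\item \emph{Decoupling} by repeated use of the Cauchy--Schwarz inequality, as applied to subgraph counts by Berkowitz \cite{Berkowitz} and by Sah and Sawhney \cite{SahSawhney}.
\item \emph{Averaging over commuting rearrangements} before decoupling, as done by Diaconis and Hough \cite{DH} for random walks on unipotent groups.
\end{itemize}
Our contribution is the choice of rearrangements. For each $t$, we find linearly many small configurations in the permutation, each carrying a few switches whose joint effect on $X_n$ is of order $1/|t|$. This gives a bound $\O(e^{-cn})$. An exponential bound extends to a complex neighbourhood of the frequency axis, which is what allows us to treat large deviations.

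\bigskip

Two questions are left open.
\begin{itemize}
\item Are $12$ and $21$ the only patterns with $j\geq2$ and $\gamma=0$?
\item What happens far from the mean? Theorem \ref{thm_main} cannot hold as stated on the whole range of $\rho$: Proposition \ref{prop_range} gives a pattern for which no convex rate function exists there.
\end{itemize}

\bigskip

Section \ref{sec_back} fixes notation and lists the results we quote. Section \ref{sec_llt} derives the main theorem and its consequences from the bound on the characteristic function. That bound is proved in Section \ref{sec_char}.

\section{Background and notation}\label{sec_back}
We write $[n]=\{1,\dots,n\}$, and $\phi,\Phi$ for the standard normal density and distribution function. The distance $d_K$ is the supremum distance between distribution functions. For integer-valued variables, $d_{TV}(X,Y)=\frac12\sum_m|\P(X=m)-\P(Y=m)|$. The letters $c,C$ denote positive constants which may depend on the pattern and change from line to line. We assume $n$ large whenever needed.

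\subsection{Vincular pattern statistics}
We generate the permutation as the relative order of independent uniform variables $U_1,\dots,U_n$ in $[0,1]$, and call $U_p$ the \emph{value} at the \emph{position} $p$. Null events, such as ties, are ignored.

The \emph{entries} of the pattern are the numbers $1,\dots,k$. A set $I$ of $k$ positions is matched from left to right with the entries as they stand in the pattern. The entry matched with a position is its \emph{role}, and $I$ inherits a division into $j$ blocks. We call $I$ \emph{admissible} if each of its blocks consists of consecutive positions. An admissible set is an \emph{occurrence} if the role of each $p\in I$ is the rank of $U_p$ among the values in $I$. With $\chi_I$ the indicator of this event and $\mathcal I$ the family of admissible sets,
\[
X_n=\sum_{I\in\mathcal I}\chi_I,\qquad |\mathcal I|=\binom{n-k+j}{j},\qquad \mu_n\sim\rho_0n^j,\quad\text{where }\rho_0=\frac1{j!\,k!}.
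\]
Positions are \emph{separated} if any two of them differ by at least $k$.

\begin{lemma}\label{lem_count}
At most $k^rn^{j-r}$ admissible sets contain $r$ given separated positions, and none do if $r>j$.
\end{lemma}
\begin{proof}
The positions lie in different blocks. Their roles determine these $r$ blocks, and every other block has at most $n$ locations.
\end{proof}

\subsection{Variance and cumulants}
Hofer \cite[Theorem 4.1]{Hofer} proved that
\begin{equation}\label{eq_var}
s_n^2\sim Vn^{2j-1}\quad\text{for some }V>0.
\end{equation}
By \cite[Theorem 9.1.7]{FMN}, a sum of $N$ variables bounded by $1$, having a dependency graph of maximal degree less than $D$, has $r$-th cumulant at most $2^{r-1}r^{r-2}ND^{r-1}$ in absolute value. Joining intersecting sets gives a dependency graph for $(\chi_I)$, with $N\leq n^j$ and $D\leq k^2n^{j-1}$. Hence, as in \cite{Hofer}, for all $n,r\geq1$,
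\begin{equation}\label{eq_cum}
|\kappa_r(X_n)|\leq C^rr!\,n^{d_r},\qquad d_r=r(j-1)+1.
\end{equation}

\subsection{Bounded differences}
We use McDiarmid's inequality \cite{McD} in the following form. Let $F$ be a function of at most $n$ independent variables which changes by at most $b$ when one variable is changed. Then $\P(F-\E F\geq y)$ and $\P(F-\E F\leq-y)$ are at most $\exp(-2y^2/(b^2n))$ for $y\geq0$.

\section{Local limit theorem}\label{sec_llt}
Put $M_n(z)=\E\exp(zX_n/n^{j-1})$. We will see in Lemma \ref{lem_cgf} that $\log M_n=n\psi+\psi_1+\O(1/n)$ near $0$, with $\psi,\psi_1$ analytic, $\psi'(0)=\rho_0$ and $\psi''(0)=V$. For $\rho$ near $\rho_0$, let $\theta_\rho$ be the solution near $0$ of $\psi'(\theta)=\rho$. We define
\[
\psi^*(\rho)=\rho\theta_\rho-\psi(\theta_\rho),\qquad \gamma=\frac{\psi'''(0)}{V^{3/2}}=\lim_{n\to\infty}\frac{\sqrt n\,\kappa_3(X_n)}{s_n^3}.
\]
The function $\psi^*$ is analytic and strictly convex, with minimum $0$ at $\rho_0$.

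\begin{theorem}\label{thm_main}
For every vincular pattern of size $k\geq2$ with $j$ blocks, there are $\delta>0$ and analytic functions $a_0,a_1,\dots$ on $[\rho_0-\delta,\rho_0+\delta]$ with the following property. For each $N\geq1$, uniformly over the integers $m$ such that $\rho=m/n^j$ is in this interval,
\[
\P(X_n=m)=\frac{e^{-n\psi^*(\rho)}}{n^{j-1/2}}\Bigl(\sum_{\ell=0}^{N-1}\frac{a_\ell(\rho)}{n^\ell}+\O(n^{-N})\Bigr).
\]
The leading coefficient is $a_0(\rho)=e^{\psi_1(\theta_\rho)}/\sqrt{2\pi\psi''(\theta_\rho)}>0$.
\end{theorem}

\begin{corollary}\label{cor_llt}
Let $x=(m-\mu_n)/s_n$. For some $c>0$, uniformly over the integers $m$ with $|x|\leq c\sqrt n$,
\begin{equation}\label{eq_cramer}
\P(X_n=m)=\frac{\phi(x)}{s_n}\exp\Bigl(\frac{\gamma(x^3-3x)}{6\sqrt n}+\O\Bigl(\frac{1+x^4}n\Bigr)\Bigr).
\end{equation}
Moreover, uniformly over all integers $m$,
\begin{equation}\label{eq_llt}
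s_n\P(X_n=m)=\phi(x)\Bigl(1+\frac{\gamma(x^3-3x)}{6\sqrt n}\Bigr)+\O(n^{-1}).
\end{equation}
\end{corollary}

\begin{corollary}\label{cor_dist}
Let $Z$ be standard normal and let $Z_n$ be the integer nearest to $\mu_n+s_nZ$. Then
\begin{align*}
d_{TV}(X_n,Z_n)&=\frac{(1+4e^{-3/2})|\gamma|}{6\sqrt{2\pi n}}+\O(n^{-1}),\\
d_K\Bigl(\frac{X_n-\mu_n}{s_n},Z\Bigr)&=\frac1{\sqrt{2\pi}}\Bigl(\frac1{2s_n}+\frac{|\gamma|}{6\sqrt n}\Bigr)+\O(n^{-1}).
\end{align*}
\end{corollary}

\subsection{The generating function near the origin}
The polynomiality argument below is that of \cite[Lemma 4.2]{Hofer}, applied to higher cumulants; see also \cite{DK}. We need in addition a bound on the coefficients which is uniform in $r$.

\begin{lemma}\label{lem_cgf}
There are a disc centred at $0$ and analytic functions $\psi_0=\psi,\psi_1,\psi_2,\dots$ on it, with real coefficients and vanishing at $0$, such that for each $N\geq1$, uniformly on the disc,
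\[
M_n(z)=\exp\Bigl(n\sum_{\ell<N}\psi_\ell(z)n^{-\ell}+\O(n^{1-N})\Bigr).
\]
Furthermore $\kappa_r(X_n)=\sum_{\ell\leq d_r}\psi_\ell^{(r)}(0)\,n^{d_r-\ell}$ for $n\geq rk$.
\end{lemma}

\begin{proof}
Expand $\kappa_r(X_n)$ as a sum of joint cumulants of $\chi_{I_1},\dots,\chi_{I_r}$. Only tuples with a connected intersection graph contribute. Relabel the union of the $I_i$ increasingly by $[s]$, and call the resulting tuple of subsets the shape. The shape determines the joint cumulant. It also determines which pairs of successive elements of the union lie in a common block; say there are $b$ such pairs. A shape that occurs is taken by $\binom{n-b}{s-b}$ tuples, and this is a polynomial in $n$ for $n\geq rk$. Its degree $s-b$ is the number of classes obtained by merging overlapping blocks, which is at most $rj-(r-1)$ by connectedness. Thus, for $n\geq T:=rk$,
\[
\kappa_r(X_n)=P_r(n)=\sum_{\ell=0}^{d_r}p_{r,\ell}\,n^{d_r-\ell}.
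\]

Since $d_r\leq T$, we can interpolate $P_r$ at $T,T+1,\dots,2T$. On the circle $|z|=T$, the absolute values of the Lagrange basis polynomials sum to at most $\sum_i(3T)^T/(i!(T-i)!)\leq(6e)^T$. By \eqref{eq_cum}, $|P_r(z)|\leq C_1^rr!\,T^{d_r}$ on this circle, with $C_1$ independent of $r$ and at least the constant in \eqref{eq_cum}. Cauchy's inequality gives $|p_{r,\ell}|\leq C_1^rr!\,T^\ell$. Set $p_{r,\ell}=0$ for $\ell>d_r$. Then for all $n$,
\[
\Bigl|\kappa_r(X_n)n^{-d_r}-\sum_{\ell<N}p_{r,\ell}n^{-\ell}\Bigr|\leq(N+T+1)\,C_1^rr!\,(T/n)^N.
\]
For $n\geq T$ this follows by summing the terms with $\ell\geq N$. For $n<T$ we bound each of the $N+1$ terms on the left separately.

Now put $\psi_\ell(z)=\sum_{r\geq1}p_{r,\ell}z^r/r!$ and use
$\log M_n(z)=n\sum_r\kappa_r(X_n)n^{-d_r}z^r/r!$. All these series converge for $|z|\leq1/(2C_1)$, and the claim follows.
\end{proof}

\subsection{Proof of the main theorem}
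\begin{proof}[Proof of Theorem \ref{thm_main}]
By \eqref{eq_var} we can choose $\eps\in(0,1)$ such that Lemma \ref{lem_cgf} applies, and $\operatorname{Re}\psi''\geq V/2$, on $|z|\leq3\eps$. Theorem \ref{thm_char}, proved in the next section, gives
\[
|M_n(iy)|\leq Ce^{-cn}\qquad\text{for }\eps\leq|y|\leq\pi n^{j-1}+\eps,
\]
where the last $\eps$ is covered by periodicity.

We first move this bound off the axis. Let $2\eps\leq|y|\leq\pi n^{j-1}$, and consider either half-disc of radius $\eps$ centred at $iy$ with its diameter on the imaginary axis. On the arc we have $|M_n|\leq e^{\eps n}$, because $0\leq X_n\leq n^j$. As $\log|M_n|$ is subharmonic, for real $\theta$ with $|\theta|<\eps$,
\[
\log|M_n(\theta+iy)|\leq(1-\omega)(\log C-cn)+\omega\eps n.
\]
Here $\omega$ is the harmonic measure of the arc seen from $\theta+iy$. It depends only on $|\theta|/\eps$ and tends to $0$ with $\theta$. Since also $\psi(0)=0$, there are $\theta_0\in(0,\eps)$ and $c'>0$ such that
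\begin{equation}\label{eq_strip}
|M_n(\theta+iy)|\leq Ce^{n\psi(\theta)-c'n}\qquad\text{for }|\theta|\leq\theta_0,\quad2\eps\leq|y|\leq\pi n^{j-1}.
\end{equation}

Choose $\delta$ so that $\theta=\theta_\rho$ satisfies $|\theta|\leq\theta_0$ when $|\rho-\rho_0|\leq\delta$. Fourier inversion gives
\[
\P(X_n=m)=\frac1{2\pi n^{j-1}}\int_{-\pi n^{j-1}}^{\pi n^{j-1}}M_n(\theta+iy)e^{-n\rho(\theta+iy)}\,dy.
\]
By \eqref{eq_strip}, the range $|y|\geq2\eps$ contributes $\O(e^{-n\psi^*(\rho)-c'n})$. By Lemma \ref{lem_cgf}, the rest equals
\[
\frac{e^{-n\psi^*(\rho)}}{2\pi n^{j-1}}\int_{-2\eps}^{2\eps}e^{nF(y)}\Bigl(\sum_{\ell<N}g_\ell(\theta+iy)n^{-\ell}+\O(n^{-N})\Bigr)dy,
\]
where the $g_\ell$ are analytic, $g_0=e^{\psi_1}$, and $F(y)=\psi(\theta+iy)-\psi(\theta)-iy\psi'(\theta)$.

We have $\operatorname{Re}F(y)\leq-Vy^2/4$, so Laplace's method applies uniformly in $\theta$. Substitute $y=u/\sqrt n$, discard $|u|>\log n$, and expand the integrand as $e^{-\psi''(\theta)u^2/2}$ times a series in $n^{-1/2}$. The coefficient of $n^{-r/2}$ is a polynomial in $u$ with the parity of $r$, whose coefficients are analytic in $\theta$. The odd terms integrate to zero and the even terms give the $a_\ell$, starting with the stated $a_0$.
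\end{proof}

\subsection{Normal approximation}
\begin{proof}[Proof of Corollary \ref{cor_llt}]
Let $b=\psi_1'(0)$. Lemma \ref{lem_cgf} with $r=1,2$ gives
\[
\rho-\rho_0=x\sqrt{V/n}+b/n+\O\bigl((1+|x|)n^{-3/2}\bigr).
\]
The second and third derivatives of $\psi^*$ at $\rho_0$ are $1/V$ and $-\psi'''(0)/V^3$. Up to errors $\O((1+x^4)/n)$, Taylor's formula yields
\[
n\psi^*(\rho)=\frac{x^2}2+\frac{bx}{\sqrt{Vn}}-\frac{\gamma x^3}{6\sqrt n},\qquad
\log\bigl(\sqrt{2\pi V}a_0(\rho)\bigr)=\frac{bx}{\sqrt{Vn}}-\frac{\gamma x}{2\sqrt n}.
\]
Together with $s_n=\sqrt Vn^{j-1/2}(1+\O(1/n))$, this proves \eqref{eq_cramer}.

Let $f_n(x)$ be the main term in \eqref{eq_llt}. For $|x|\leq n^{1/6}$ we obtain
\begin{equation}\label{eq_weighted}
s_n\P(X_n=m)=f_n(x)+\O\bigl((1+x^6)\phi(x)/n\bigr).
\end{equation}
By \eqref{eq_var} and \eqref{eq_cum}, every moment of $(X_n-\mu_n)/s_n$ is bounded. So the total probability of the range $|x|>n^{1/6}$ decays faster than any power of $n$, and \eqref{eq_llt} follows.
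\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_dist}]
Summing \eqref{eq_weighted} and using the same tail bound gives
$\sum_m|\P(X_n=m)-f_n(x)/s_n|=\O(1/n)$.
By the midpoint rule, replacing each $f_n(x)/s_n$ by the integral of $f_n$ between $x\pm1/(2s_n)$ costs $\O(s_n^{-2})=\O(1/n)$ in total. The same holds for $\phi$. Therefore
\[
d_{TV}(X_n,Z_n)=\frac{|\gamma|}{12\sqrt n}\int_\R|x^3-3x|\phi(x)\,dx+\O(1/n),
\]
and the integral is $2(1+4e^{-3/2})/\sqrt{2\pi}$. Likewise, for real $y=\mu_n+xs_n$ with fractional part $\{y\}$,
\[
\P(X_n\leq y)-\Phi(x)=\phi(x)\Bigl(\frac{1/2-\{y\}}{s_n}+\frac{\gamma(1-x^2)}{6\sqrt n}\Bigr)+\O(1/n).
\]
Both $\phi(x)$ and $|1-x^2|\phi(x)$ are maximal at $0$, which bounds $d_K$ from above. For the matching lower bound take $|y-\mu_n|\leq1$, with $\{y\}=0$ if $\gamma\geq0$ and $\{y\}\to1$ otherwise.
\end{proof}

\subsection{Sharpness}
We first give two families for which both distances have order exactly $n^{-1/2}$. For large $k$, the second family omits a proportion at most $(15/16)^{\lfloor(k-1)/4\rfloor}$ of the $k!\,2^{k-1}$ patterns of size $k$.

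\begin{proposition}\label{prop_gamma}
There is an absolute constant $k_0$ such that $\gamma>0$ for
\begin{enumerate}
\item the monotone classical patterns of size $k\geq3$;
\item the vincular patterns of size $k\geq k_0$ having a block of size at least $5$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases we show that $\kappa_3(X_n)\geq cn^{3j-2}$.

(1) By symmetry, take the increasing pattern. Generate the permutation from $n$ independent uniform points $(x_p,y_p)$ of the unit square. For a $k$-set $I$ and a permutation $\alpha$ of size $k$, let $e_{I,\alpha}(x)$ be the indicator that $(x_p)_{p\in I}$ is ordered like $\alpha$, minus $1/k!$. Then $X_n-\mu_n=\sum_{I,\alpha}e_{I,\alpha}(x)e_{I,\alpha}(y)$, so
\[
\kappa_3(X_n)=\sum_{I,J,K}\ \sum_{\alpha,\beta,\beta'}\bigl(\E[e_{I,\alpha}e_{J,\beta}e_{K,\beta'}]\bigr)^2.
\]
There are order $n^{3k-2}$ triples with $I\cap J=\{p\}$, $I\cap K=\{q\}$ and $J\cap K=\emptyset$ for some $p,q$. They all have the same inner sum. For $p'\in J\setminus\{p\}$, the function $\mathbf 1_{x_p>x_{p'}}-1/2$ is a sum of functions $e_{J,\beta}$, and similarly for $K$. If the inner sum vanished, we would thus have $\E[e_{I,\alpha}(x)(x_p-\frac12)(x_q-\frac12)]=0$ for all $\alpha$. But if $\alpha$ makes $x_p$ smallest and $x_q$ largest, this expectation is $\frac1{k!}(\frac1{k+2}-\frac14)\neq0$.

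(2) Write $I\sim J$ for intersecting admissible sets, and put
\[
Y_I=k!\chi_I,\quad N=|\mathcal I|,\quad D=\max_I|\{J:J\sim I\}|,\quad S=\sum_{I\sim J}\E[Y_IY_J].
\]
Then $\kappa_3(k!X_n)$ is the sum of $\E[Y_IY_JY_K]-3\E[Y_IY_J]+2$ over triples with a connected intersection graph. By Cauchy--Schwarz, the first terms sum to at least $\sum_I\E[Y_I(\sum_{J\sim I}Y_J)^2]\geq S^2/N$. Distinguishing whether or not $I\sim J$, the terms $\E[Y_IY_J]$ sum to at most $2DS+ND^2$. So $S\geq7ND$ implies $\kappa_3(k!X_n)\geq4S^2/(49N)$.

Fix a block of maximal size $b\geq5$. A position lies in at most $b\binom{n-1}{j-1}$ admissible sets, so $D\leq(1+o(1))bk^2N/n$. By Cauchy--Schwarz, at least $N^2/n$ pairs $(I,J)$ put this block at the same place, and all but $\O(n^{2j-2})$ of them share nothing else. Let $g_0,\dots,g_b$ be the sizes of the gaps left in $[k]$ by the entries of the block. For these pairs,
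\[
\E[Y_IY_J]=\frac{k!^2}{(2k-b)!}\prod_{i=0}^b\binom{2g_i}{g_i}\geq\frac{k^{b+1/2}}{4^k}\cdot\frac{4^{k-b}}{(2\sqrt k)^{b+1}}=\frac12\Bigl(\frac{\sqrt k}8\Bigr)^b.
\]
If $k_0$ is large, this exceeds $8bk^2$ for all $b\geq5$. Hence $S\geq7ND$ and $S\geq N^2/n$ for large $n$.
\end{proof}

Next we show that a restriction on $\rho$ is needed in Theorem \ref{thm_main}. For the following pattern, the extreme values of $X_n/n^j$ tend to $0$ and $1/j!$.

\begin{proposition}\label{prop_range}
Consider $\underline{12}\,\underline{34}\cdots$ with $j=25$ blocks of size $2$. There is no convex function $R$ such that $\P(X_n=m)=e^{-nR(m/n^j)+o(n)}$ uniformly for $m/n^j$ in compact subsets of $(0,1/j!)$.
\end{proposition}

\begin{proof}
Suppose $R$ exists. It is continuous, and $R(\rho_0)=0$ by Theorem \ref{thm_main}. Put $\rho_1=0.6^j/j!$ and $\rho_2=0.9^j/(2\cdot j!)$, so that $\rho_0<\rho_1<\rho_2$. With $A_n$ the number of ascents, $X_n\leq A_n^j/j!$. McDiarmid's inequality gives $\P(A_n\geq0.6n)\leq e^{-n/200}$, so $R(\rho_1)\geq1/200$.

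Let $q=j^2$ and let $10q$ divide $n$. Cut $[n]$ into $q$ equal segments, and these into groups of ten consecutive positions. Require every group in the $s$-th segment to be increasing, with five values in each half of $((s-1)/q,s/q)$. This event has probability $(2q)^{-n}120^{-n/5}\geq(6q)^{-n}$, and on it
\[
\rho_2n^j\leq\binom qj\Bigl(\frac{0.9n}q\Bigr)^j\leq X_n\leq\frac{(0.9n+q)^j}{j!}\leq3\rho_2n^j.
\]
Hence $R\leq\log(6q)<9$ at some point of $[\rho_2,3\rho_2]$. Convexity gives $R(\rho_1)\leq9\rho_1/\rho_2=18(2/3)^{25}<1/200$, a contradiction.
\end{proof}

\section{Characteristic function estimate}\label{sec_char}
It remains to prove the following bound. Its exponential order is best possible, as one sees from Lemma \ref{lem_cgf} at a small fixed imaginary $z$.

\begin{theorem}\label{thm_char}
For every vincular pattern of size $k\geq2$ with $j$ blocks and every $\delta>0$, there are $c,C>0$ such that
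\[
|\E e^{itX_n}|\leq Ce^{-cn}\qquad\text{whenever }\delta n^{1-j}\leq|t|\leq\pi.
\]
\end{theorem}

We first settle $j=1$. For $j\geq2$, we prove a criterion for cancellation on a discrete cube, construct cubes inside the probability space, and check the criterion on them.

\subsection{Patterns with one block}\label{sec_one}
Take $\lfloor n/(3k)\rfloor$ disjoint intervals of $3k$ positions. In each, let $p,p'$ have the roles $1,2$ in the middle $k$ positions. Call the interval active if $U_p,U_{p'}$ are its two smallest values and the middle positions form an occurrence, possibly after swapping these two values. Intervals are active independently, with a fixed probability $\beta>0$.

In an active interval, the swap can only change $\chi_I$ if $I$ contains $p$ and $p'$. Such a set is an occurrence only if $p,p'$ have the roles $1,2$ in some order, which forces it to be the middle one. So the swap changes $X_n$ by exactly $1$. Given $U$ up to the swaps in active intervals, $X_n$ is a constant plus one fair bit for each active interval, and these bits are independent. Thus
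\[
|\E e^{itX_n}|\leq\bigl(1-\beta+\beta|\cos(t/2)|\bigr)^{\lfloor n/(3k)\rfloor},
\]
which proves Theorem \ref{thm_char} for $j=1$.

\subsection{Cancellation on a cube}
Let $f$ be a real function of bits $\xi_x\in\{0,1\}$ indexed by $x\in[N]\times[d]$. The \emph{rows} are the sets $\{g\}\times[d]$ and the \emph{columns} the sets $[N]\times\{a\}$. A set of indices is \emph{full} if it meets every column. Let $\partial_xf$ be the value of $f$ with $\xi_x=1$ minus its value with $\xi_x=0$. Put $\partial_S=\prod_{x\in S}\partial_x$, and write $\partial_g$ when $S$ is the row $g$.

\begin{lemma}\label{lem_cube}
Let $\alpha\in(0,\pi]$ and $K,D>0$. Assume that
\begin{enumerate}
\item $\partial_Sf=0$ whenever $|S|>D$;
\item $\sum_{S\text{ full}}\|\partial_Sf\|_\infty\leq KN$;
\item for each row $g$, all values of $\partial_gf$ are at distance at least $\alpha$ from $2\pi\Z$.
\end{enumerate}
Then, for independent fair bits, $|\E e^{if}|\leq e^{-cN}$ with $c=c(\alpha,K,D,d)>0$.
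\end{lemma}

\begin{proof}
Put $\beta=2^{-d}(1-\cos\alpha)$. For $H\subseteq[N]$, let $\mathcal S(H)$ be the family of full subsets of $H\times[d]$ meeting at least two rows, and let $W(H)=\sum_{S\in\mathcal S(H)}\|\partial_Sf\|_\infty$. If $H$ contains each row independently with probability $r$, then $\E|H|=rN$ and $\E W(H)\leq r^2KN$. Taking $r=\min(1,\beta e^{-\beta D}/(2K))$, we find a set $H$ with
\begin{equation}\label{eq_thin}
\beta|H|-e^{\beta D}W(H)\geq\beta rN/2.
\end{equation}

Condition on the bits in the other rows, and write $f=\sum_{S\subseteq H\times[d]}c_S\xi^S$ with $\xi^S=\prod_{x\in S}\xi_x$. Each $c_S$ is a value of $\partial_Sf$. Let $\tilde\xi$ be an independent copy of $\xi$, and $S_a$ the part of $S$ in column $a$. Applying Cauchy--Schwarz once for each column gives
\[
|\E e^{if}|^{2^d}\leq\E\prod_Se^{iF_S},\qquad F_S=c_S\prod_{a=1}^d\bigl(\xi^{S_a}-\tilde\xi^{S_a}\bigr).
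\]
We have $|F_S|\leq|c_S|$, and $F_S=0$ unless $S$ is full. If $S$ is a row, then $\E e^{iF_S}=1-2^{-d}(1-\cos c_S)\in[0,e^{-\beta}]$.

For $S\in\mathcal S(H)$, write $e^{iF_S}=1+(e^{iF_S}-1)$ and expand the product. In the term indexed by $\mathcal F\subseteq\mathcal S(H)$, at least $|H|-D|\mathcal F|$ rows meet no member of $\mathcal F$. Their factors are independent of each other and of all remaining factors. Therefore
\[
|\E e^{if}|^{2^d}\leq\sum_{\mathcal F}e^{-\beta(|H|-D|\mathcal F|)}\prod_{S\in\mathcal F}|c_S|\leq\exp\bigl(-\beta|H|+e^{\beta D}W(H)\bigr).
\]
Use \eqref{eq_thin} and average over the conditioning.
\end{proof}

\subsection{Construction of the switches}
From now on $j\geq2$. Fix integers $1\leq d\leq j-1$ and $1\leq L\leq n$. We will build cubes with $d$ columns on which $\partial_gX_n$ has order $Ln^{j-d-1}$. Let $\eta<1/(4k)$ be a small constant, to be fixed in Lemma \ref{lem_row}, and put $\eps=\eta^j$. The constants $c_0,C_0$ depend only on $k$. Other constants may depend on $\eta$, but never on $L$.

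Number the blocks of the pattern $B_0,\dots,B_{j-1}$ so that their smallest entries satisfy
\[
1=v_0<v_1<\dots<v_{j-1}.
\]
This need not be their left-to-right order. Put $w=v_d$. The entries smaller than $w$ lie in $B_0,\dots,B_{d-1}$. We call the blocks $B_a$ with $a>d$ \emph{free}. The \emph{inner} blocks are $B_d$ and the free blocks $B_a$ such that none of $B_0,\dots,B_{d-1}$ stands between $B_a$ and $B_d$ in the pattern. All other blocks are \emph{outer}.

\paragraph{Positions}
The \emph{margin} consists of the first and the last $\lfloor\eta n\rfloor$ positions. A \emph{slot} for $B_a$ is an interval of $|B_a|+2k$ positions. We reserve disjoint slots as follows: $\lfloor n/(6kj)\rfloor$ outside the margin for each inner block, and $\lfloor\eta n/(3kj)\rfloor$ inside the margin for each outer block. Slots of different blocks are placed in the left-to-right order of these blocks. This is possible because the inner blocks are consecutive in the pattern.

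A position $p$ is \emph{low} if $U_p<\eps$. A low position is \emph{crowded} if another low position is at distance less than $k$. Match the middle $|B_a|$ positions of a slot from left to right with the entries of $B_a$. They form a \emph{copy} of $B_a$ if
\begin{itemize}
\item the positions matched with entries $v\leq w$ are low;
\item each position matched with an entry $v>w$ has its value in $((v-1)/k,v/k)$;
\item the first $k$ and the last $k$ positions of the slot are not low.
\end{itemize}
A low position in a copy is separated from every low position outside that copy. A copy of $B_d$ has exactly one low position.

A slot holds a copy with probability at least $4^{-k}k^{-k}\eps^{|B_a\cap[w]|}$. By McDiarmid's inequality, for a suitable $c_0>0$ the following hold with probability $1-\O(e^{-cn})$.
\begin{itemize}
\item[(P1)] There are at most $2\eps n$ low positions. At most $4\eta\eps n$ of them are in the margin, and at most $4k\eps^2n$ are crowded.
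\item[(P2)] Each of $B_0,\dots,B_{d-1}$ has at least $cn$ copies, and $B_d$ has at least $c_0\eps n$. Each inner free block has at least $c_0n$ copies, and each outer free block at least $c_0\eta n$.
\end{itemize}
We condition on the set of low positions and on the values at all other positions, and assume (P1) and (P2). The low values are now independent and uniform in $[0,\eps)$.

\paragraph{Values}
Cut $[0,\eps)$ into $k$ equal \emph{bands}, each band into $\lceil n/L\rceil$ equal \emph{strips}, and each strip into $3L$ equal \emph{cells}, all numbered upwards. Let $M$ be the number of strips and $\lambda=\eps n/M$. Then
\[
kn\leq ML\leq2kn,\qquad \frac{\eps L}{2k}\leq\lambda\leq\frac{\eps L}k.
\]
The middle $L$ cells of a strip are \emph{central}. For $i\in[L]$, its $i$-th and $(2L+i)$-th cells together form a \emph{site}. The \emph{depth} of a low position is the distance from its value to the midpoint of its cell.

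We use two kinds of involutions. The \emph{reflection} at a low position $p$ reflects $U_p$ about the midpoint of its cell. The \emph{exchange} at a site interchanges the contents of its two cells by translation. They commute and preserve the conditional law of $U$. Let $G$ be the product of copies of $\Z/2\Z$ which acts through them.

\paragraph{Gadgets}
Partition $[w-1]$ into intervals by joining $v_a-1$ to $v_a$ for $1\leq a<d$. This gives $h=w-d$ \emph{runs} $R_1<\dots<R_h$.

\begin{definition}
Choose one copy of each of $B_0,\dots,B_{d-1}$, and let $p(v)$ be the position matched with $v\in[w-1]$. This choice is a \emph{gadget} if, for every $s\in[h]$,
\begin{itemize}
\item the values at $p(v)$, $v\in R_s$, lie in one non-central cell of the $s$-th band;
\item no other value lies in the site containing that cell;
\item the depth of $p(v)$ increases with $v\in R_s$.
\end{itemize}
The \emph{top site} and \emph{top strip} of a gadget $g$ are those of $R_h$. We let $Q_g$ be the set of positions outside $g$ with values in its top strip. A \emph{target} of $g$ is an element of $Q_g$ which belongs to a copy of $B_d$ and has its value in a central cell.
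\end{definition}

Distinct gadgets share no copy. Indeed, if they share $p(v)$, they share the site of its run, and hence all positions of that run. Since each $B_a$ with $1\leq a<d$ is linked by a run to a block of smaller index, they then share all their copies.

We use the construction in two regimes, where $L_0\geq2$ is a large integer constant.
\begin{itemize}
\item[(a)] $L_0\leq L\leq n$. A gadget $g$ is \emph{regular} if $|Q_g|\leq3\lambda$, at most $5\eta\lambda$ elements of $Q_g$ are in the margin, at most $5k\eps\lambda$ are crowded, and at least $c_0\lambda/4$ are targets.
\item[(b)] $L=1$ and $d=j-1$. A gadget $g$ is \emph{regular} if $Q_g$ consists of a single target.
\end{itemize}
The set of regular gadgets, their top sites, the sets $Q_g$ and the targets are all invariant under $G$.

\begin{lemma}\label{lem_many}
Assume $\eps\leq c_0/12$. If $L_0$ is large enough in terms of $\eta$, then in both regimes there are at least $cn$ regular gadgets with conditional probability $1-\O(e^{-cn})$.
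\end{lemma}

\begin{proof}
There are at least $(cn)^d$ choices of copies and $(2ML/k)^h$ choices of cells for the runs. The $w-1$ values fall in the chosen cells, with correctly ordered depths, with probability at least $(3ML)^{-(w-1)}/k!$. The other values avoid the $h$ sites with probability bounded below. So the expected number of gadgets is at least $cn^{d+h-(w-1)}=cn$.

In regime (b), we also choose a copy of $B_d$, in at least $c_0\eps n$ ways, and ask that its low value be the only one in the central cell of the top strip. This multiplies the estimate by a constant, so the expected number of regular gadgets is at least $cn$. Changing $U_p$ destroys at most three of them: one containing $p$, one having $p$ as its target, and one having a site or a top strip which receives the new value. By symmetry it creates at most three. McDiarmid's inequality concludes this case.

In regime (a), the same argument gives at least $c_1n$ gadgets, regular or not, with probability $1-\O(e^{-cn})$, where $c_1$ does not depend on $L$. For each strip consider four counts of low positions with values in it: all of them, those in the margin, the crowded ones, and those of copies of $B_d$ with central values. These counts are binomial. By (P1) and (P2), their means are respectively at most $2\lambda$, at most $4\eta\lambda$, at most $4k\eps\lambda$, and at least $c_0\lambda/3$. So a gadget is regular if all four counts in its top strip are within $\eps\lambda$ of their means.

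Let $F$ be the sum, over all strips and all four counts, of the absolute deviations from the means. By Cauchy--Schwarz, $\E F\leq4\sqrt{Mn}\leq4n\sqrt{2k/L}$. Changing one value changes $F$ by at most $8$. Put $\zeta=c_1\eps^2/(4k)$. For $L_0$ large we get $F\leq\zeta n$ with probability $1-\O(e^{-cn})$. A strip is the top strip of at most $L$ gadgets, so the number of irregular gadgets is then at most
\[
\frac{LF}{\eps\lambda}\leq\frac{\zeta ML}{\eps^2}\leq\frac{c_1n}2.\qedhere
\]
\end{proof}

\paragraph{Switches}
Each regular gadget $g$ carries $d$ \emph{switches}.
\begin{itemize}
\item For $1\leq a<d$, the switch $(g,a)$ is the reflection at $p(v_a)$. It is \emph{on} if the value at $p(v_a)$ is above the midpoint of its cell. It can only alter comparisons between $p(v_a)$ and the positions $p(v)$ with $v<v_a$ in the same run.
\item The switch $(g,d)$ is the exchange at the top site. It is \emph{on} if the values of $R_h$ are in the lower cell. It can only alter comparisons between a position $p(v)$ with $v\in R_h$ and a position in $Q_g$.
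\end{itemize}
If all reflections of $g$ are on, then $U_{p(1)}<\dots<U_{p(w-1)}$.

\begin{example}
For $\underline{12}\,\underline{34}\,\underline{56}$ and $d=2$, we have $w=5$ and the runs are $\{1\},\{2,3\},\{4\}$. A gadget consists of two ascents such that the top of the first and the bottom of the second have neighbouring values. One switch reverses the order of these two values. The other moves the top of the second ascent past the targets, each of which can serve as the bottom of a third ascent.
\end{example}

Each switch changes its own state and no other. Suppose there are $N$ regular gadgets. Applying to $U$ a coset of the subgroup of $G$ generated by the switches gives a cube $\{0,1\}^{[N]\times[d]}$, where $1$ means on. We now regard $X_n$ as a function on one such cube.

\subsection{Estimates for the differences}
A switch \emph{affects} an admissible set $I$ if $I$ contains one of the pairs of positions listed for it above. The function $\chi_I$ depends only on the switches affecting $I$. There are at most $2k$ of these, since a position is moved by at most two switches. In particular $\partial_SX_n=0$ for $|S|>2k$. We will use the following fact twice.
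\begin{itemize}
\item[$(*)$] If $r\geq1$ reflection switches of $g$ affect $I$, then $I$ contains low positions from at least $r+1$ copies of $g$.
\end{itemize}
Indeed, the switch $(g,a)$ accounts for the copy of $B_a$, and the one with the smallest $a$ also accounts for a block of smaller index.

\begin{lemma}\label{lem_full}
In both regimes, $\sum_{S\text{ full}}\|\partial_SX_n\|_\infty\leq CLn^{j-d}$.
\end{lemma}

\begin{proof}
Each $\chi_I$ contributes at most $3^{2k}$, and it contributes nothing unless $I$ is affected by a switch in every column. We count such sets $I$.

Partition the low positions into \emph{units}: those of a regular gadget form one unit, and each remaining one is a unit by itself. There are at most $n$ units, each of size at most $k$. Choose one switch affecting $I$ in each column. If the $d-1$ reflections belong to $r$ distinct gadgets, then by $(*)$ these supply $d-1+r$ separated positions of $I$. The exchange supplies a position $p\in I$ of some gadget $g$ and a position $q\in I\cap Q_g$, which lie in different units. Add each of $p,q$ to our list of positions if its unit is not one of the $r$ gadgets.

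If $u$ units are involved in total, we now have $d-1+u$ separated positions. The units of $p$ and $q$ can be chosen in at most $n\max_g|Q_g|\leq CLn$ ways, and the other units in at most $n^{u-2}$ ways. Given the units, the positions can be chosen in a bounded number of ways. By Lemma \ref{lem_count}, each $u\leq d+1$ gives at most $CLn^{u-1}n^{j-(d-1+u)}=CLn^{j-d}$ sets.
\end{proof}

\begin{lemma}\label{lem_row}
Let $\eta$ be small enough in terms of $k$. There are $c_2,C_2>0$ such that, for every regular gadget $g$ and at every point of the cube,
\[
c_2Ln^{j-d-1}\leq\partial_gX_n\leq C_2Ln^{j-d-1}\quad\text{in regime (a)},\qquad \partial_gX_n=1\quad\text{in regime (b)}.
\]
\end{lemma}

\begin{proof}
Fix the switches of the other gadgets. Only sets $I$ affected by all $d$ switches of $g$ contribute, each by at most $2^d$ in absolute value. Such a set contains some $q\in Q_g$ and a low position from each of the $d$ copies of $g$. This follows from $(*)$, or from the exchange alone if $d=1$. These $d+1$ positions are separated, so Lemma \ref{lem_count} gives the upper bound. For the lower bound in regime (a), we split the sets into three classes.

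\paragraph{First class: $I$ has a second low position $q'$ outside $g$}
Either $q$ is crowded, or $q'$ brings the number of separated positions to $d+2$. By regularity, (P1) and Lemma \ref{lem_count}, the contribution of this class is at most
\begin{equation}\label{eq_class1}
C_0\eps\lambda n^{j-d-1}
\end{equation}
in absolute value.

\medskip
In the other two classes, $q$ is the only low position of $I$ outside $g$. Suppose that $I$ is an occurrence in some state of the switches of $g$. It has at most $w$ low positions, and these have the smallest roles. They meet at least $d+1$ blocks, whereas the entries smaller than $w$ meet only $d$. Hence $I$ contains all of $p(1),\dots,p(w-1),q$, and they have the roles $1,\dots,w$ in some order. Moreover, the $d$ copies of $g$ and the position $q$ correspond bijectively to the blocks $B_0,\dots,B_d$ of $I$ in which their low positions lie.

\paragraph{Second class: $q$ is in the margin}
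Suppose $i$ copies of $g$ lie in the left part of the margin. Then $B_d$ is the $(i+1)$-th from the left among $B_0,\dots,B_d$ in the pattern. A free block of $I$ containing a position outside the margin has $i$ or $i+1$ of these blocks on its left, so it is inner. Thus all outer free blocks of $I$ lie in the margin.

Let $b\leq j-2$ be the number of outer free blocks. There are at most $5\eta\lambda$ choices for $q$, then boundedly many for the blocks $B_0,\dots,B_d$, and at most $(2\eta)^bn^{j-d-1}$ for the free blocks. The contribution of this class is therefore at most
\begin{equation}\label{eq_class2}
C_0\eta^{b+1}\lambda n^{j-d-1}
\end{equation}
in absolute value.

\paragraph{Third class: $q$ is outside the margin}
Now the copies of $g$ and $q$ stand in the same left-to-right order as $B_0,\dots,B_d$. The bijection above must send the copy of $B_a$ to $B_a$, and $q$ to $B_d$. So $q$ has role $w$, and $p(v_a)$ has role at least $v_a$.

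We claim that all reflections of $g$ are on. Otherwise let $(g,a)$ be the one that is off with the largest $a$. The value at $p(v_a)$ is then below the values at $p(v_a-1)$, at $p(v)$ for $v_a<v<w$, and at $q$. Its role is thus at most $v_a-1$, a contradiction.

Consequently $U_{p(1)}<\dots<U_{p(w-1)}<U_q$. If the exchange is off, turning it on preserves these inequalities, and $I$ remains an occurrence. It follows that
\[
\partial_g\chi_I=\chi_I(\text{all on})-\chi_I(\text{only the exchange off})\in\{0,1\}
\]
throughout the third class.

The value is $1$ when $I$ is the union of the copies of $g$, the copy of $B_d$ containing a target $q$, and any copies of the free blocks. Indeed, this set is an occurrence when all switches are on, and turning the exchange off lifts the value at $p(w-1)$ above $U_q$. By regularity and (P2), the third class contributes at least
\begin{equation}\label{eq_class3}
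\tfrac14c_0^{\,j-d}\eta^b\lambda n^{j-d-1}.
\end{equation}

\paragraph{Conclusion}
Since $\eps=\eta^j\leq\eta^{b+1}$, we can fix $\eta$ so small that $\eps\leq c_0/12$ and \eqref{eq_class3} is at least twice the sum of \eqref{eq_class1} and \eqref{eq_class2}. As $\lambda\geq\eps L/(2k)$, this proves the lower bound in regime (a).

In regime (b), the only element $q$ of $Q_g$ is a target, so it is neither crowded nor in the margin. Since $d+2>j$, the first two classes are empty. A contributing set of the third class gives role $v$ to $p(v)$ and role $w$ to $q$. There are no free blocks, so this determines the set, and we have seen that it contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_char}]
The case $j=1$ was treated in Section \ref{sec_one}. Let $j\geq2$, and choose the constants above to be valid for all $d$. We select $d$ and $L$ according to $t$.

If $1/(C_2L_0)\leq|t|\leq\pi$, we use regime (b). Then $\partial_g(tX_n)=t$ is at distance at least $1/(C_2L_0)$ from $2\pi\Z$.

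Otherwise we use regime (a). The numbers $Ln^{j-d-1}$ with $L_0\leq L\leq n$ and $1\leq d\leq j-1$ range from $L_0$ to $n^{j-1}$, and successive ones have ratio at most $L_0$. Take the largest one satisfying $C_2|t|Ln^{j-d-1}\leq1$. Lemma \ref{lem_row} gives
\[
c_2\min\Bigl(\delta,\frac1{C_2L_0}\Bigr)\leq|\partial_g(tX_n)|\leq1.
\]

In both cases $|t|Ln^{j-d-1}$ is bounded. Suppose there are $N\geq cn$ regular gadgets. By Lemma \ref{lem_full}, $f=tX_n$ then satisfies the hypotheses of Lemma \ref{lem_cube} on every cube, with $D=2k$ and with $\alpha,K$ independent of $n$ and $t$. Averaging over the cosets, the average of $e^{itX_n}$ over $G$ has modulus at most $e^{-cn}$.

Since $G$ preserves the conditional law of $U$, replacing $e^{itX_n}$ by its average over $G$ does not change its conditional expectation. Finally, by Lemma \ref{lem_many}, the probability that (P1) or (P2) fails or that there are too few regular gadgets is $\O(e^{-cn})$.
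\end{proof}

\end{document}
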